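\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\title{Indefinite Sturm-Liouville operators
$(\sgn x)(-\frac{d^2}{dx^2}+q(x))$ with generic bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Subj-class: Spectral Theory

MSC-class: 47E05, 34B24 (Primary) 34L40, 47B50 (Secondary)

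\begin{abstract}
We consider $A=(\sgn x)(-d^2/dx^2+q(x))$ with an arbitrary bounded real
potential. We prove that $A$ is definitizable and similar to a normal operator
for all $q$ in a set that is open and dense in the uniform norm. This set is
described explicitly. It consists exactly of the potentials for which
similarity survives all small perturbations. The proof rests on a theorem about
the selfadjoint operator $-d^2/dx^2+q(x)$: an arbitrarily small uniform
perturbation of any bounded potential moves a given bounded part of the
spectrum into a fixed set of arbitrarily small measure. In particular, a generic
bounded potential has spectrum of Lebesgue measure zero.
\end{abstract}

\section{Introduction}

This paper deals with the operator
\begin{equation}\label{A}
A(q)=(\sgn x)\Bigl(-\frac{d^2}{dx^2}+q(x)\Bigr)=JL(q),\qquad
\dom A(q)=W^2_2(\R),
\end{equation}
in $L^2(\R)$. Here $J$ is multiplication by $\sgn x$, and $q$ is real and
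bounded. The operator is not selfadjoint. The basic question about it is whether
it becomes selfadjoint, or at least normal, after conjugation by a bounded and
boundedly invertible operator, that is, whether it is \emph{similar} to such an
operator.

\'Curgus and Langer \cite{CL} answered this for uniformly positive $L$, and
\'Curgus and Najman \cite{CN} for $q=0$. Karabash and Malamud \cite{KM} gave
necessary conditions and sufficient conditions in terms of Weyl functions, and
they solved the problem for finite-zone potentials. Their examples show that the
answer is delicate once $L$ has negative spectrum. The operator $A$ may have
spectral singularities, and it may be similar to a normal operator without being
definitizable.

Later similarity criteria \cite{KKM,Ko,CDT} concern nonnegative $L$. For general
bounded $q$ it is known that $A$ behaves like a $J$-nonnegative operator outside
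a compact set \cite{BPT,BPT26}. Inside that set the essential spectra coming
from the two half-lines may overlap, and the theory of definitizable operators
does not apply there \cite{KT}. Relatively compact perturbations cannot remove
the overlap; see \cite{BSTT} for their theory.

We consider all bounded potentials at once and ask two questions. When is
similarity stable under small perturbations of $q$? Is it typical? Let $L_\pm$
be the Dirichlet restrictions of $L$ to $\R_\pm$, and put
\begin{equation}\label{Sigma}
\Sigma_+(q)=\sigma_{ess}(L_+(q)),\qquad \Sigma_-(q)=-\sigma_{ess}(L_-(q)).
\end{equation}
Our answer (Theorem \ref{main}) is the following.

{\it The operator $A(q')$ is similar to a normal operator for all $q'$ uniformly
close to $q$ if and only if $\Sigma_+(q)\cap\Sigma_-(q)=\emptyset$ and, for every
eigenvalue $\mu$ of $A(q)$ with eigenfunction $\psi$, the number
$\int(\sgn x)\psi^2dx$ is nonzero and has the sign $\pm$ if $\mu\in\Sigma_\pm(q)$.
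The potentials with these properties form an open dense set.}

In particular, the nondefinitizable operators \eqref{A} are nowhere dense. The
criterion has the form familiar from the theory of strong stability of Krein
\cite{Kr} and Gelfand and Lidskii \cite{GL}. The hard part is density. A
perturbation of size $\ep$ moves each of the sets $\Sigma_\pm$ by at most $\ep$,
and they may share a long interval. So both sets must be broken into small pieces
that miss each other, and only multiplication operators may be used. This is done
by the second main result (Theorem \ref{thin}).

{\it Given $Q,\Lambda,\ep>0$, there is a set $U$ of arbitrarily small measure with
the following property. Every $q$ with $\|q\|_\infty\le Q$ has a perturbation $v$
with $\|v\|_\infty\le\ep$ such that $\sigma(L(q+v))\cap[-\Lambda,\Lambda]\subset U$.}

The closest earlier results known to us are those of Avila \cite{Av} and of
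Damanik, Fillman and Luki\'c \cite{DFL} on thin spectra of limit-periodic
potentials, and those of Avila, Bochi and Damanik \cite{ABD} on generic Cantor
spectrum over certain dynamical systems. They use periodicity or unique
ergodicity. An arbitrary bounded potential has neither, and its local eigenvalues
have to be moved one by one.

We borrow several ideas. A gap is opened by the rotation method of
Millionshchikov \cite{Mi}. Pieces with gaps at different energies are placed side
by side, as in \cite{Av}. Localization comes from one step of multiscale analysis
\cite{DK}, with an eigenvalue estimate of the kind used in \cite{St}. The set $U$
is a union of grids on many scales, in the spirit of the sets of Erd\H os and
Kakutani \cite{EK}.

Our results do not decide similarity on the nowhere dense set where it is
unstable, so they do not settle the conjectures in \cite[Section 5]{KM}. The
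perturbations we construct are in general not almost periodic, even if $q$ is.

{\bf Notations.}
The symbol $\X$ stands for either $L^\infty(\R)$ or the space of bounded
continuous functions on $\R$; all potentials are real. Every perturbation used in
the final statements is continuous, so the results hold in both spaces. We write
$[f,g]=(Jf,g)$, and $f^\pm$ is the restriction of $f$ to $\R_\pm$. For a bounded
interval $I$, $L_I(q)$ is the Dirichlet operator on $I$. For $F\subset\R$ we
denote by $|F|$ its measure and by $F_\eta$ its open $\eta$-neighborhood. For a
real solution $u$ of a second order equation we put $r_u=(u^2+u'^2)^{1/2}$.

\section{Preliminaries}

\subsection{The operator $A$ and Weyl solutions}

We have $A^*=JAJ$. The sets \eqref{Sigma} satisfy
$\pm\Sigma_\pm\subset\sigma(L)\subset[-\|q\|_\infty,\infty)$. Hence they are a
positive distance apart whenever they are disjoint. Adding $v$ to $q$ moves them
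by at most $\|v\|_\infty$, and does not change them if $v$ has compact support.
The reflection $x\mapsto-x$ turns $A(q)$ into $-A(q(-\,\cdot))$. So every
statement below has a mirror image in which the half-lines are interchanged.

The equation
\begin{equation}\label{eq}
-y''+qy=\la(\sgn x)y
\end{equation}
has, up to a factor, at most one solution in $L^2(\R_\pm)$. Thus all eigenspaces
of $A$ are one-dimensional. For a real eigenvalue we take the eigenfunction real.
If $\mu\notin\Sigma_\pm$, then for $\la$ near $\mu$ there is a nonzero solution
$\phi_\pm(\la)\in L^2(\R_\pm)$ depending holomorphically on $\la$, the Weyl
solution. Outside $\Sigma_+\cup\Sigma_-$ the spectrum of $A$ consists of isolated
eigenvalues of finite multiplicity; see \cite[Proposition 4.3]{KM} and \cite{KT}.

\subsection{Definitizable operators}

A $J$-selfadjoint operator $T$ is \emph{definitizable} if $\rho(T)\ne\emptyset$
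and $Jp(T)\ge0$ for some real polynomial $p\ne0$. A real point
$\mu\in\sigma(T)$ is \emph{of positive type} if $\liminf[f_n,f_n]>0$ whenever
$\|f_n\|=1$ and $(T-\mu)f_n\to0$. Negative type is defined in the same way, and
\emph{definite type} means one of the two. The next theorem collects known facts.

\begin{theorem}\label{known}
Let $\Sigma_+(q)\cap\Sigma_-(q)=\emptyset$. Then $A(q)$ is definitizable. If, in
addition, all its real spectral points are of definite type, then $A(q)$ is the
direct sum of an operator similar to a selfadjoint one and a finite-dimensional
operator with nonreal spectrum.
\end{theorem}

Indeed, the spectra of the Neumann operators on the two half-lines, taken with
opposite signs, are then separated by finitely many points. This is the criterion
of definitizability in \cite[Theorem 2.1]{KM}; see also \cite{KT}. Points of
definite type are not critical \cite{LMM}. The critical point $\infty$ is
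regular, because this holds for $q=1$ \cite{CL} and because, for definitizable
operators, it depends only on the domain \cite{Cu}; see also \cite{BPT}. The
decomposition now follows from Langer's spectral theorem \cite{La}.

\subsection{Some facts on selfadjoint Sturm-Liouville operators}\label{facts}

The constants in this subsection depend only on bounds for $\|V\|_\infty$ and for
the energies involved. If $u$ solves $-u''+Vu=Eu$ on an interval $I$ of length
$1$, then $r_u(x)$ is comparable to $\|u\|_{L^2(I)}$ for every $x\in I$. We also
use the following facts; see \cite{CT,Si}.

\begin{description}
\item[(F1)] The spectrum of $L(V)$ is the closure of the set of those $E$ for
which $-u''+Vu=Eu$ has a nonzero polynomially bounded solution.
\item[(F2)] If $\dist(E,\sigma(L(V)))\ge g>0$, then for all intervals $I,I'$
\[
\|\chi_I(L(V)-E)^{-1}\chi_{I'}\|\le Ce^{-\kappa\dist(I,I')},
\]
where $C$ and $\kappa>0$ also depend on $g$.
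\item[(F3)] The normalized eigenfunctions $\psi_j$ of $L_I(V)$ satisfy
$\sum_{\la_j\le E}\psi_j(x)^2\le C$. In particular, $L_I(V)$ has at most $C|I|$
eigenvalues below $E$.
\end{description}
Fact (F3) holds because the kernel of $e^{-L_I(V)}$ is at most $e^{\|V\|_\infty}$.

\subsection{The local lemma}

\begin{lemma}[\cite{EL}]\label{LLL}
Let $s_k$, $k\in\Z$, be independent and uniformly distributed on $[0,h]$.
Consider a family of open subsets of $[0,h]^\Z$, each determined by finitely many
coordinates. Suppose that each has probability at most $p$ and shares coordinates
with at most $d$ others, where $d\ge1$ and $4pd\le1$. Then some sequence $(s_k)$
lies in none of these sets.
\end{lemma}

For finite families this is the Lov\'asz local lemma. The general case follows by
compactness of $[0,h]^\Z$.

\section{Eigenvalues and their types}

For an eigenfunction $\psi$ of $A$ put $\nu(\psi)=\int(\sgn x)\psi^2dx$. If the
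eigenvalue is real, then $\nu(\psi)=[\psi,\psi]$. If it is nonreal, then
$[\psi,\psi]=0$.

\begin{definition}
An eigenvalue $\mu$ of $A(q)$ with eigenfunction $\psi$ is \emph{exceptional} if
$\nu(\psi)=0$, or if $\mu\in\Sigma_\pm(q)$ and $\pm\nu(\psi)<0$ for one of the two
signs. The set of exceptional eigenvalues is denoted by $Z(q)$.
\end{definition}

\begin{lemma}\label{neutral}
If $\nu(\psi)\ne0$, then the eigenvalue is algebraically simple. If $\nu(\psi)=0$,
then $A$ is not similar to a normal operator.
\end{lemma}

\begin{proof}
The kernel of $A^*-\bar\mu$ is spanned by $J\bar\psi$. Hence
$\psi\in\overline{\ran}(A-\mu)$ if and only if $\nu(\psi)=0$. For an operator
similar to a normal one, $\ker(A-\mu)\cap\overline{\ran}(A-\mu)=\{0\}$.
\end{proof}

The next estimate uses a known test function argument; compare \cite{BCPQ}.

\begin{lemma}\label{bound}
Let $\|q\|_\infty\le Q$, $Q>0$, and $A\psi=\mu\psi$, $\|\psi\|=1$. If
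$\mu[\psi,\psi]\le0$, then $|\mu|\le8Q$. In particular, this bound holds for all
nonreal and all exceptional eigenvalues.
\end{lemma}

\begin{proof}
We have $\mu[\psi,\psi]=\|\psi'\|^2+\int q|\psi|^2$. So $\|\psi'\|^2\le Q$ and
$\|\psi\|_\infty^2\le\sqrt Q$. Let $g(x)=\max\{-1,\min\{1,2\sqrt Q\,x\}\}$. Then
$\int|g||\psi|^2\ge1/2$. Multiplying \eqref{eq} by $g\bar\psi$ and integrating, we
get
\[
\mu\int|g||\psi|^2=\int\bigl(g|\psi'|^2+g'\psi'\bar\psi+gq|\psi|^2\bigr).
\]
The right side is at most $4Q$ in modulus. Finally, if $\mu\in Z(q)$ and
$\pm\mu>Q$, then $\mu\notin\Sigma_\mp$, so $\mu[\psi,\psi]\le0$.
\end{proof}

\begin{lemma}\label{compact}
Let $q_n$ be uniformly bounded, $q_n\to q$ a.e., and $\mu_n\to\mu$. Suppose that
$\|f_n\|=1$, $(A(q_n)-\mu_n)f_n\to0$, and $f_n\to f$ weakly. Then $A(q)f=\mu f$.
If
\begin{equation}\label{far}
\dist(\mu,\Sigma_-(q))>\limsup\|q_n-q\|_\infty,
\end{equation}
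then $f_n^-\to f^-$ in norm. If, moreover, $[f_n,f_n]\le0$ for all $n$, then
$f\ne0$ and $[f,f]\le0$.
\end{lemma}

\begin{proof}
The sequence $f_n$ is bounded in $W_2^2$. So it converges to $f$ locally in $C^1$,
and $A(q)f=\mu f$. Let $\chi$ be a smooth function equal to $1$ on $(-\infty,-1]$
and to $0$ on $[-1/2,\infty)$. Put $g_n=\chi(f_n-f)$. Then
\[
(L_-(q)+\mu)g_n=(q-q_n)g_n+o(1).
\]
Choose $d$ strictly between the two sides of \eqref{far}. The operator $L_-(q)$
has only finitely many eigenvalues, and no other spectrum, within distance $d$ of
$-\mu$. Since $g_n\to0$ weakly, $\|(L_-(q)+\mu)g_n\|\ge d\|g_n\|-o(1)$. Hence
$g_n\to0$. If $[f_n,f_n]\le0$, then $\|f^-\|^2\ge1/2\ge\|f^+\|^2$.
\end{proof}

\begin{lemma}\label{usc}
Let $\Sigma_+(q)\cap\Sigma_-(q)=\emptyset$ and $\|q_n-q\|_\infty\to0$. Let $\mu_n$
be an exceptional or nonreal eigenvalue of $A(q_n)$, and let $\mu_n\to\mu$. Then
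$\mu$ is an eigenvalue of $A(q)$. It is exceptional if it is real, or if all the
$\mu_n$ are exceptional.
\end{lemma}

\begin{proof}
We may assume that the normalized eigenfunctions $\psi_n$ converge weakly to some
$\psi$. Suppose first that $\mu\in\Sigma_+(q)$. Then $\mu_n\notin\Sigma_-(q_n)$
for large $n$, so $[\psi_n,\psi_n]\le0$. By Lemma \ref{compact}, $\mu\in Z(q)$.
The case $\mu\in\Sigma_-(q)$ is the mirror image.

If $\mu$ lies in neither set, then $\psi_n\to\psi$ in norm by Lemma \ref{compact}
and its mirror image. Also $\mu_n\notin\Sigma_\pm(q_n)$ for large $n$. Hence
$[\psi_n,\psi_n]=0$, and $\nu(\psi_n)=0$ if $\mu_n$ is exceptional. Both
equalities pass to the limit.
\end{proof}

\begin{lemma}\label{finite}
The real eigenvalues of $A$ with $[\psi,\psi]\le0$ have no accumulation point in
$\R\setminus\Sigma_-$.
\end{lemma}

\begin{proof}
Suppose that distinct such eigenvalues $\mu_n$ tend to $\mu\notin\Sigma_-$.
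Normalize the eigenfunctions by $\psi_n^-=\phi_-(\mu_n)$. They are mutually
$J$-orthogonal, so $\|f^+\|\le\|f^-\|$ on their span. Hence there is a contraction
$K:L^2(\R_-)\to L^2(\R_+)$ with $K\psi_n^-=\psi_n^+$. Put
$f(\la)=\phi_-(\la)\oplus K\phi_-(\la)$. For $g\in\dom A^*$ the holomorphic
function $(f(\la),A^*g)-\la(f(\la),g)$ vanishes at all $\mu_n$, and so vanishes
identically. Then every $\la$ near $\mu$ is an eigenvalue. This is impossible,
since nonreal eigenvalues are isolated.
\end{proof}

\section{Spectra of perturbed Sturm-Liouville operators}

\subsection{Thin sets and separation of spectra}

For a bounded set $F\subset\R$ put
\[
\tau(F)=\inf_{0<\eta<1/2}|F_\eta|\log(1/\eta).
\]
Clearly $|F|\log2\le\tau(F)$, and $\tau(F)=0$ if $F$ is finite.

\begin{theorem}\label{thin}
Let $Q,\Lambda,\ep>0$.
\begin{description}
\item[(i)] There is $c>0$ with the following property. If
$F\subset[-\Lambda,\Lambda]$ is compact, $\tau(F)<c$, and $\|q\|_\infty\le Q$,
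then $\sigma(L(q+v))\cap F=\emptyset$ for some smooth $v$ with
$\|v\|_\infty\le\ep$.
\item[(ii)] For every $\beta>0$ there is a bounded open set $U$ with
$\tau(U)<\beta$ and the following property. If $\|q\|_\infty\le Q$, then
$\sigma(L(q+v))\cap[-\Lambda,\Lambda]\subset U$ for some smooth $v$ with
$\|v\|_\infty\le\ep$.
\end{description}
\end{theorem}

\begin{corollary}\label{zero}
The potentials with $|\sigma(L(q))|=0$ form a dense $G_\delta$ subset of $\X$.
\end{corollary}

\begin{proof}
For each positive integer $k$, the set where $|\sigma(L(q))\cap[-k,k]|<1/k$ is
open by upper semicontinuity of the spectrum. It is dense by (ii). Intersect over
$k$.
\end{proof}

\begin{corollary}\label{separate}
Let $q\in\X$ and $\ep>0$.
\begin{description}
\item[(i)] There is a continuous $v$ with $\|v\|_\infty\le\ep$ and
$\Sigma_+(q+v)\cap\Sigma_-(q+v)=\emptyset$.
\item[(ii)] If $Y_\pm\subset\R$ are finite, there is a continuous $v$ with
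$\|v\|_\infty\le\ep$ and $\Sigma_\pm(q+v)\cap Y_\pm=\emptyset$.
\end{description}
\end{corollary}

\begin{proof}
Take $Q>\|q\|_\infty$, $\Lambda=Q+\ep$, and $c$ as in Theorem \ref{thin}(i).
Theorem \ref{thin}(ii) with $\beta=c$ gives a set $U$ and a perturbation $v_+$.
Theorem \ref{thin}(i) with $F=-(\overline U\cap[-\Lambda,\Lambda])$ gives a
perturbation $v_-$. A common point of $\sigma(L(q+v_+))$ and $-\sigma(L(q+v_-))$
would lie in $[-\Lambda,\Lambda]$, hence in $U$, and its negative would lie in $F$.
So there is no such point. Let $v$ be continuous, bounded by $\ep$, and equal to
$v_\pm$ for $\pm x\ge1$. Then $\Sigma_\pm(q+v)\subset\pm\sigma(L(q+v_\pm))$, which
proves (i). For (ii), obtain $v_\pm$ from Theorem \ref{thin}(i) with $F=\pm Y_\pm$
and $\Lambda$ large enough.
\end{proof}

\subsection{Opening a gap}

For a potential $V$ on $[0,1]$, let $T_V\in SL_2(\R)$ be the transfer matrix of the
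equation $u''=Vu$.

\begin{lemma}\label{control}
For $Q,\ep>0$ there is $\rho>0$ with the following property. If $\|V\|_\infty\le Q$,
$G\in SL_2(\R)$ and $\|G-I\|\le\rho$, then $T_{V+v}=T_VG$ for some $v$ with
$\|v\|_\infty\le\ep$.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be the standard fundamental system for $V$. The derivative at $v=0$
of the map $v\mapsto T_V^{-1}T_{V+v}$ is
\[
v\mapsto\int_0^1v\begin{pmatrix}-u_1u_2&-u_2^2\\u_1^2&u_1u_2\end{pmatrix}dx.
\]
Restrict $v$ to the span of $u_1^2,u_1u_2,u_2^2$. These functions are linearly
independent for any pair of $C^1$ functions with Wronskian $1$. The pairs
$(u_1,u_2)$ form a precompact set in $C^1[0,1]$, so their Gram matrices are
uniformly invertible. The second derivatives of the map are uniformly bounded. The
inverse function theorem therefore applies with constants independent of $V$.
\end{proof}

\begin{lemma}\label{gap}
For $Q,\ep>0$ there is $g>0$ with the following property. If $\|V\|_\infty\le Q$ on
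$\R$, then $\dist(0,\sigma(L(V+v)))\ge g$ for some $v$ with $\|v\|_\infty\le\ep$.
\end{lemma}

\begin{proof}
Take $\rho$ from Lemma \ref{control}. Fix $\alpha\in(0,\pi/4)$ so small that the
following holds: a symmetric matrix with eigenvalues $(1+\alpha)^{\pm1}$, multiplied
by a rotation through an angle of modulus at most $\alpha$, is within $\rho$ of $I$.
Fix $m$ with $(1+\alpha)^m\sin\alpha\ge2$. Let $T_k$ be the transfer matrix of $V$
on $[k,k+1]$. We replace $T_k$ by $T_kG_k$, working from left to right in blocks of
$m$ unit intervals.

Suppose that a unit vector $e$ enters a block, and let $T$ be the product of the
$T_k$ over this block. Since $\|T\|\ge1$, one of the two rotations of $e$ through
$\pm\alpha$ gives a vector $e'$ with $|Te'|\ge\sin\alpha$. Apply this rotation at the
start of the block. At the start of each unit interval of the block, also stretch
the current vector by $1+\alpha$, without changing its direction. This defines
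matrices $G_k$ with $\|G_k-I\|\le\rho$, and the length of the vector at least doubles
over the block.

Start the construction further and further to the left and pass to a limit by a
diagonal argument. This gives matrices $G_k$, $k\in\Z$, and an orbit whose length at
least doubles over every block. By Lemma \ref{control} there are a potential
$W=V+v$, $\|v\|_\infty\le\ep$, and a solution of $u''=Wu$ such that
\begin{equation}\label{growth}
r_u(y)\le Ce^{-\kappa(x-y)}r_u(x),\qquad y\le x.
\end{equation}
Here $C$ and $\kappa>0$ depend only on $Q$ and $\ep$. Put
\[
\tilde u=-\frac{u'}{r_u^2}+bu,\qquad
b(x)=-\int_x^\infty(1+W)\frac{u^2-u'^2}{r_u^4}\,dt.
\]
Differentiation gives $\tilde u'=u/r_u^2+bu'$, so $u\tilde u'-u'\tilde u=1$. Thus
$\tilde u$ is a second solution. By \eqref{growth}, $|b|\le C/r_u^2$, and hence
$|\tilde u|\le C/r_u$. The Green function therefore satisfies
$|u(y)\tilde u(x)|\le Ce^{-\kappa(x-y)}$ for $y\le x$. Schur's test bounds
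$\|L(W)^{-1}\|$ in terms of $Q$ and $\ep$.
\end{proof}

\subsection{Barriers}

From now until the end of Section 4, the numbers $Q,\Lambda,\ep$ are fixed. All
constants depend only on them. For a large integer $\ell$ we divide the line into
\emph{cells} $I_n=[n\ell,(n+1)\ell]$ and put $B_n=I_{n-1}\cup I_n\cup I_{n+1}$. For
a solution $u$ we write $a_n=\max_{I_n}r_u$.

\begin{lemma}\label{barrier}
There are $h\in(0,\ep]$ and $\kappa,C_0,\ell_0>0$ with the following property. For
$\ell\ge\ell_0$ and $\|q\|_\infty\le Q$ there is a potential $V_0$ with
$\|V_0-q\|_\infty\le\ep$ such that
\begin{equation}\label{cut}
\dist\bigl(E,\sigma(L_{B_n}(V))\bigr)\,a_n\le C_0e^{-\kappa\ell}\max\{a_{n-1},a_{n+1}\}
\end{equation}
whenever $\|V-V_0\|_\infty\le2h$, $|E|\le\Lambda+1$, and $-u''+Vu=Eu$ on $B_n$. If $u$
vanishes at an endpoint of $I_n$, the cell beyond that endpoint may be removed from
$B_n$, and the corresponding number $a_{n\pm1}$ may be replaced by $0$.
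\end{lemma}

\begin{proof}
Take $g$ from Lemma \ref{gap} for the bound $Q+\Lambda+1$, and let
$h=\min\{\ep,g/8\}$. Choose a $g/4$-net $E_1,\dots,E_m$ in
$[-\Lambda-1,\Lambda+1]$. Choose $v_j$ with $\|v_j\|_\infty\le\ep$ and
$\dist(E_j,\sigma(L(q+v_j)))\ge g$. Divide each cell into $m$ equal intervals, and
put $V_0=q+v_j$ on the $j$th one.

Given $E$, choose $j$ with $|E-E_j|\le g/4$. Let $P$ be the $j$th interval of a cell
$I_k$, and let $x_k$ be its midpoint. On $P$ the potential $V$ coincides with a
potential $\tilde V$ on $\R$ such that $\|\tilde V-q-v_j\|_\infty\le g/4$. So
$\dist(E,\sigma(L(\tilde V)))\ge g/2$. Cut $u$ off smoothly within distance $1$ of
the ends of $P$, and apply (F2). Since $|P|=\ell/m$, we obtain
$r_u(x_k)\le Ce^{-\kappa\ell}a_k$.

Now cut $u$ off smoothly within distance $1$ of $x_{n-1}$ and of $x_{n+1}$. The
resulting function $f$ lies in the domain of $L_{B_n}(V)$, and
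\[
\|f\|\ge a_n/C,\qquad
\|(L_{B_n}(V)-E)f\|\le Ce^{-\kappa\ell}\max\{a_{n-1},a_{n+1}\}.
\]
This gives \eqref{cut}. No cutoff is needed on a side where $u$ vanishes at the
endpoint of $I_n$.
\end{proof}

We shall add to $V_0$ a constant on each cell:
\begin{equation}\label{shift}
V_1=V_0+\sum_ks_k\chi_{I_k},\qquad s_k\in[0,h].
\end{equation}

\begin{lemma}\label{wegner}
Let the $s_k$ be independent and uniformly distributed on $[0,h]$. Let $B$ be a union
of $d\le3$ consecutive cells, and let $S\subset(-\infty,\Lambda+2]$ be open. Then
$\sigma(L_B(V_1))$ meets $S$ with probability at most $C\ell|S|$.
\end{lemma}

\begin{proof}
Only the first $C\ell$ eigenvalues can lie in $S$. Each of them increases by $t$ when
all $d$ variables increase by $t$. The cube $[0,h]^d$ is covered by the segments in
the direction $(1,\dots,1)$ that start on its $d$ faces $s_k=0$. By Fubini's theorem,
a given eigenvalue lies in $S$ with probability at most $d|S|/h$.
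\end{proof}

\subsection{Proof of Theorem \ref{thin}}

It is enough to find a measurable $v$ with $\|v\|_\infty\le3\ep$, since $\ep$ is
arbitrary and smoothness can be arranged afterwards. Indeed, both conclusions say
that the spectrum misses a compact set. If $v_\delta$ is a mollification of $v$ on
scale $\delta$, then $v-v_\delta=G'$ with $\|G\|_\infty\le\delta\|v\|_\infty$. Hence
$|\int(v-v_\delta)|f|^2|\le2\delta\|v\|_\infty\|f\|\|f'\|$. So $L(q+v_\delta)$ tends
to $L(q+v)$ in the norm resolvent sense.

\begin{proof}[Proof of (i)]
Choose $\eta\in(0,1/2)$ with $|F_\eta|\log(1/\eta)<c$. There is an integer $\ell$
with $\ell_0\le\ell\le C\log(1/\eta)$ and $C_0e^{-\kappa\ell}\le\eta/4$. Take $V_0$
from Lemma \ref{barrier}. By Lemma \ref{wegner}, the event
$\sigma(L_{B_n}(V_1))\cap F_\eta\ne\emptyset$ has probability at most $Cc$. It shares
variables with four other such events. If $c$ is small, Lemma \ref{LLL} gives a
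potential \eqref{shift} for which none of them occurs.

For $E\in F_{\eta/2}$, inequality \eqref{cut} now gives
$a_n\le\frac12\max\{a_{n-1},a_{n+1}\}$ for all $n$. Thus every nonzero solution grows
exponentially in at least one direction. By (F1), the open set $F_{\eta/2}$ does not
meet $\sigma(L(V_1))$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\ell$ be large, take $V_0$ from Lemma \ref{barrier}, and put
\[
R=\ell^2,\qquad\gamma=\ell^{-5},\qquad\theta=e^{-\kappa\ell/2},\qquad
\delta_i=e^{-i\ell}\quad(i\ge1).
\]
How large $\ell$ must be will not depend on $q$.

\medskip\noindent\emph{Step 1. Separation of local spectra.}
Let $S_n$ be the set of all Dirichlet eigenvalues less than $\Lambda+1$ of the
potential $V_1$ on the three intervals $B_n$, $I_{n-1}\cup I_n$ and
$I_n\cup I_{n+1}$. It has at most $C\ell$ points and depends only on
$s_{n-1},s_n,s_{n+1}$.

Let $3\le|k-n|\le2R$. Then $S_k$ and $S_n$ are independent. By Lemma \ref{wegner}, the
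event $\dist(S_k,S_n)<\gamma$ has probability at most $C\ell^2\gamma$. It shares
variables with at most $CR$ other such events. Since $\ell^2\gamma R\to0$, Lemma
\ref{LLL} allows us to fix $V_1$ so that
\begin{equation}\label{sep}
\dist(S_k,S_n)\ge\gamma\qquad\text{for }3\le|k-n|\le2R.
\end{equation}

From now on the sets $S_n$ are fixed, and $V=V_1+w$ with
$\|w\|_\infty\le\gamma/10\le h$. Call $E$ \emph{$n$-resonant} if $|E|\le\Lambda+1/2$
and $\dist(E,S_n)\le\gamma/2$. Let $E$ be $n$-resonant and $3\le|k-n|\le2R$. By
\eqref{sep}, $E$ is at distance at least $\gamma/3$ from the Dirichlet spectra of $V$
on the three intervals associated with $k$. Since
$3C_0e^{-\kappa\ell}/\gamma\le\theta$, Lemma \ref{barrier} gives
\begin{equation}\label{decay}
a_k\le\theta\max\{a_{k-1},a_{k+1}\},\qquad3\le|k-n|\le2R,
\end{equation}
for solutions at the energy $E$. The same convention as in that lemma applies at a
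Dirichlet endpoint.

\medskip\noindent\emph{Step 2. Eigenvalues attached to a cell.}
Put $D_n=\bigcup_{|k-n|\le R}I_k$ and $P_n=\bigcup_{|k-n|\le2}I_k$. Let
$\la_{n,1}(w)<\la_{n,2}(w)<\cdots$ be the eigenvalues of $L_{D_n}(V_1+w)$. Define
\[
\J_n=\{j:\ |\la_{n,j}(0)|\le\Lambda+1/4,\ \ \dist(\la_{n,j}(0),S_n)\le\gamma/3\}.
\]
For $j\in\J_n$ and $\|w\|_\infty\le\gamma/10$, the number $\la_{n,j}(w)$ is
$n$-resonant. So its normalized eigenfunction $\psi$ satisfies \eqref{decay} for
$3\le|k-n|\le R$, with $a_{n\pm(R+1)}=0$. Induction from the ends of $D_n$ gives
$a_{n\pm i}\le\theta a_{n\pm(i-1)}$ for $3\le i\le R$. All $a_k$ are at most $C$.
Therefore
\begin{equation}\label{mass}
\int_{D_n\setminus P_n}\psi^2dx\le C\ell\theta^2\le\frac18 .
\end{equation}
Integrating (F3) over $P_n$, we conclude that $\J_n$ has at most $N$ elements. Here
$N\le C\ell$ is an integer that does not depend on $n$ or $q$. It is essential that
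$N$ is much smaller than $R$.

\medskip\noindent\emph{Step 3. Moving the eigenvalues to grids.}
Number the pairs $(r,p)$, where $0\le r\le4$ and $1\le p\le N$, by $i=1,\dots,5N$. We
construct $w_0=0,w_1,\dots,w_{5N}$ with $\|w_i-w_{i-1}\|_\infty\le\delta_i$. All
perturbations that occur have norm at most $2\delta_1\le\gamma/10$.

At stage $i$, with pair $(r,p)$, let $\mathcal N$ be the set of those $n\equiv r$
(mod $5$) for which $\J_n$ has at least $p$ elements. For $n\in\mathcal N$ let $j_n$ be
the $p$th element of $\J_n$. The intervals $P_n$, $n\in\mathcal N$, do not overlap. For
a real sequence $t=(t_n)_{n\in\mathcal N}$ with $\|t\|_\infty\le\delta_i$ put
\[
w(t)=w_{i-1}+\sum_{n\in\mathcal N}t_n\chi_{P_n},\qquad f_n(t)=\la_{n,j_n}(w(t)).
\]
The derivative of a simple eigenvalue in the direction $\Delta w$ is
$\int\Delta w\,\psi^2$. The function $w(t)-w(t')-(t_n-t_n')$ vanishes on $P_n$ and is
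bounded by $2\|t-t'\|_\infty$. Hence \eqref{mass} gives
\[
|f_n(t)-f_n(t')-(t_n-t_n')|\le\tfrac14\|t-t'\|_\infty .
\]
Let $y_n$ be a point of $\delta_i\Z$ nearest to $f_n(0)$. The map
$t\mapsto(t_n-f_n(t)+y_n)_{n\in\mathcal N}$ has Lipschitz constant at most $1/4$, and
its value at $0$ has norm at most $\delta_i/2$. So it has a fixed point $t$ in the ball
$\|t\|_\infty\le\delta_i$. Put $w_i=w(t)$. Then $\la_{n,j_n}(w_i)\in\delta_i\Z$ for all
$n\in\mathcal N$.

The later stages move these eigenvalues by at most $2\delta_{i+1}$. Put $w=w_{5N}$ and
$V=V_1+w$. We have shown that for every $n$ and every $j\in\J_n$,
\begin{equation}\label{grid}
\dist(\la_{n,j}(w),\delta_i\Z)\le2\delta_{i+1}\qquad\text{for some }i\le5N.
\end{equation}

\medskip\noindent\emph{Step 4. The spectrum on the line.}
Put $\eta=\delta_{5N+1}$, so that $\log(1/\eta)\le C\ell^2$. Let $|E|<\Lambda+1/8$, and
let $u$ be a nonzero polynomially bounded solution of $-u''+Vu=Eu$. There is an index
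$n$ such that
\[
a_k\le2a_n\qquad\text{for }|k-n|\le2R.
\]
Otherwise we could double $a_n$ indefinitely by steps of bounded length, contrary to the
polynomial bound. By \eqref{cut},
\[
\dist(E,S_n)\le2C_0e^{-\kappa\ell}+2\delta_1\le\gamma/10 .
\]
So $E$ is $n$-resonant. Applying \eqref{decay} $R-2$ times, starting from $k=n\pm R$, we
get $a_{n\pm R}\le2\theta^{R-2}a_n$. Cutting $u$ off inside the cells $I_{n\pm R}$, we
find an index $j$ with
\[
|E-\la_{n,j}(w)|\le C\theta^{R-2}\le\eta .
\]
The last inequality holds because $\log(1/\theta^{R-2})$ is of order $\ell^3$.
Moreover, $|E-\la_{n,j}(0)|\le\eta+2\delta_1\le\gamma/10$, so $j\in\J_n$. By
\eqref{grid}, $\dist(E,\delta_i\Z)\le3\delta_{i+1}$ for some $i\le5N$.

It now follows from (F1) that $\sigma(L(V))\cap[-\Lambda,\Lambda]$ is contained in
\[
U=\bigcup_{i=1}^{5N}\{E:\ |E|<\Lambda+1,\ \dist(E,\delta_i\Z)<4\delta_{i+1}\}.
\]
This set does not depend on $q$. We have
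$|U_\eta|\le C\sum_{i\le5N}\delta_{i+1}/\delta_i\le C\ell e^{-\ell}$. Hence
$\tau(U)\le C\ell^3e^{-\ell}<\beta$ for large $\ell$. Finally,
$\|V-q\|_\infty\le\ep+2h\le3\ep$.
\end{proof}

\section{Indefinite Sturm-Liouville operators with generic potentials}

\subsection{Stable similarity}

Put
\[
\G=\{q\in\X:\ \Sigma_+(q)\cap\Sigma_-(q)=\emptyset,\ \ Z(q)=\emptyset\}.
\]

\begin{theorem}\label{main}
\begin{description}
\item[(i)] If $q\in\G$, then $A(q)$ is definitizable and similar to a normal operator.
\item[(ii)] The set $\G$ is open and dense in $\X$.
\item[(iii)] If $q\notin\G$, then every neighborhood of $q$ in $\X$ contains a
potential $q'$ for which $A(q')$ is not similar to a normal operator.
\end{description}
Thus $\G$ is the interior of the set of potentials for which $A$ is similar to a
normal operator.
\end{theorem}

\begin{corollary}\label{sa}
The operator $A(q')$ is similar to a selfadjoint operator for all $q'$ near $q$ if and
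only if $q\in\G$ and $A(q)$ has no nonreal eigenvalues.
\end{corollary}

\begin{proof}
Necessity follows from (iii). For sufficiency, Lemmas \ref{bound} and \ref{usc} show
that nearby operators have no nonreal eigenvalues either. Now apply (i) and (ii).
\end{proof}

\begin{corollary}
For all $q$ in a dense $G_\delta$ subset of $\X$, the operator $A(q)$ is similar to a
normal operator whose spectrum consists of finitely many nonreal points and a real set
of measure zero.
\end{corollary}

\begin{proof}
Intersect $\G$ with the set from Corollary \ref{zero}. Outside
$\sigma(L)\cup-\sigma(L)$ the spectrum of $A$ is countable.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (i)]
Let $\mu\in\R$, $\|f_n\|=1$ and $(A-\mu)f_n\to0$. Pass to a subsequence that converges
weakly to some $f$. If $\mu\in\Sigma_+$, then $\mu\notin\Sigma_-$, and Lemma
\ref{compact} gives
\[
[f_n,f_n]=1-2\|f_n^-\|^2\longrightarrow[f,f]+1-\|f\|^2 .
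\]
The limit is positive, since either $f=0$, or $f$ is an eigenfunction and $[f,f]>0$.
So $\mu$ is of positive type. Likewise, points of $\Sigma_-$ are of negative type.

If $\mu$ lies in neither set, then $f_n\to f$ in norm. The number $[f,f]$ is nonzero,
and it depends only on $\mu$ because the eigenspace is one-dimensional. Thus all real
spectral points are of definite type. The nonreal eigenvalues are simple by Lemma
\ref{neutral}. It remains to apply Theorem \ref{known}.
\end{proof}

\begin{proof}[Proof of (ii)]
Disjointness of $\Sigma_+$ and $\Sigma_-$ is an open condition. Together with Lemmas
\ref{bound} and \ref{usc}, this shows that $\G$ is open. We prove density by three
successive perturbations, each of which is arbitrarily small.

\medskip\noindent\emph{Step 1.}
By Corollary \ref{separate}(i), we may assume that
$d=\dist(\Sigma_+(q),\Sigma_-(q))>0$.

\medskip\noindent\emph{Step 2. Removal of embedded exceptional eigenvalues.}
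Let $Y_\pm$ be the set of real eigenvalues $\mu$ of $A(q)$ such that
$\dist(\mu,\Sigma_\pm(q))\le d/4$ and $\pm[\psi,\psi]\le0$. These sets are bounded by
Lemma \ref{bound}. So they are finite by Lemma \ref{finite} and its mirror image. By
Corollary \ref{separate}(ii) there is an arbitrarily small continuous $v$ with
\[
\|v\|_\infty<d/4,\qquad\Sigma_\pm(q+v)\cap Y_\pm=\emptyset .
\]
Put $q_n=q+\zeta_nv$, where $\zeta_n$ is continuous, $0\le\zeta_n\le1$, $\zeta_n=0$ on
$[-n,n]$, and $\zeta_n=1$ outside $[-n-1,n+1]$. Then
$\Sigma_\pm(q_n)=\Sigma_\pm(q+v)$, and these two sets are disjoint.

Suppose that for infinitely many $n$ there is a point $\mu_n\in Z(q_n)\cap\Sigma_+(q+v)$.
The corresponding eigenfunctions satisfy $[\psi_n,\psi_n]\le0$. By Lemma \ref{bound}, a
subsequence of $\mu_n$ tends to some $\mu\in\Sigma_+(q+v)$. Then
$\dist(\mu,\Sigma_+(q))<d/4$ and $\dist(\mu,\Sigma_-(q))>3d/4$, so \eqref{far} holds.
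Lemma \ref{compact} gives $\mu\in Y_+$, a contradiction. The same argument applies to
$\Sigma_-$. Replacing $q$ by $q_n$ with $n$ large, we may assume that $Z(q)$ does not
meet $\Sigma_+\cup\Sigma_-$.

\medskip\noindent\emph{Step 3. Splitting of multiple eigenvalues.}
The set $Z(q)$ is compact by Lemmas \ref{bound} and \ref{usc}. It now consists of
isolated eigenvalues, so it is finite. Choose a real continuous $w$ with compact
support such that $\int w\psi^2\ne0$ for each of the corresponding eigenfunctions. This
is possible because only finitely many proper subspaces are excluded.

Fix $\mu\in Z(q)$. For $\la$ near $\mu$, let $D(\la,t)$ be the Wronskian of the solutions
of \eqref{eq}, with potential $q+tw$, that coincide with $\phi_\pm(\la)$ near
$\pm\infty$. It is holomorphic in $(\la,t)$, and its zeros are the eigenvalues. At a zero
with eigenfunction $\psi$, the derivatives $\partial_\la D$ and $\partial_tD$ are nonzero
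multiples of $\nu(\psi)$ and of $\int w\psi^2$, respectively.

Thus near $(\mu,0)$ the zero set is a graph $t=t(\la)$. The function $t(\la)$ is not
constant, since $\mu$ is isolated. Hence $t'(\la)\ne0$ for $\la\ne\mu$ close to $\mu$. So
for small real $t\ne0$ no eigenvalue of $A(q+tw)$ near $\mu$ is exceptional. By Lemmas
\ref{bound} and \ref{usc} there are no exceptional eigenvalues elsewhere. Thus
$q+tw\in\G$.
\end{proof}

For (iii) we need a lemma. The \emph{angle} of a nonzero real solution is the argument
of the vector $(u(0),u'(0))$. Modulo $\pi$ it determines the solution up to a factor.
The \emph{mass} of the solution on an interval is the integral of $u^2/r_u(0)^2$ over it.

\begin{lemma}\label{wind}
Let $\mu\in\R$ and $\dist(\mu,\Sigma_+(q))<\ep$. Suppose that $-u''+qu=\mu u$ has a
nonzero real solution $u\in L^2(\R_+)$. Then for every $X>0$ there is a continuous $w$
with compact support in $(X,\infty)$, $0\le w\le1$, and the following property. Let $u_s$
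be the solution for the potential $q+sw$ that equals $u$ near $+\infty$, and let
$\vartheta(s)$ be a continuous branch of its angle. Then
$|\vartheta(\ep)-\vartheta(-\ep)|>2\pi$.
\end{lemma}

\begin{proof}
Let $w=1$ on $I=[X+2,X']$, and let $w$ vanish outside $[X+1,X'+1]$. Let $k$ be the number
of eigenvalues of $L_I(q)$ in $(\mu-\ep,\mu+\ep)$. A Weyl sequence with disjoint compact
supports shows that $k\to\infty$ as $X'\to\infty$. By Sturm's oscillation theorem,
$u_{-\ep}$ has at least $k-C$ more zeros in $I$ than $u_\ep$, where $C$ is an absolute
constant. By the comparison theorem, the two remaining parts of $[0,X'+1]$ reduce this
difference by at most an absolute constant. The Pr\"ufer angles of the two solutions agree
at $X'+1$. Hence their difference at $0$ tends to infinity with $k$.
\end{proof}

\begin{proof}[Proof of (iii)]
By Lemma \ref{neutral}, it suffices to produce an eigenfunction with $\nu(\psi)=0$ by an
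arbitrarily small perturbation. We first prove the following claim.

\emph{Let $\mu$ be a real eigenvalue of $A(q)$ with $[\psi,\psi]\le0$, and let
$\dist(\mu,\Sigma_+(q))<\ep$. Then for some continuous $v$ with $\|v\|_\infty\le\ep$, the
operator $A(q+v)$ has an eigenfunction with $\nu=0$.}

Let $\vartheta_0$ be the angle of $\psi$. Fix a nonzero continuous $b$ supported in
$(-1,0)$, with $0\le b\le1$. For the potential $q+tb$, the angle of the $L^2(\R_-)$
solution has nonzero derivative in $t$ at $t=0$, proportional to $\int b\psi^2$. So there
is $\alpha\in(0,\pi/2)$ such that each $\vartheta$ with $|\vartheta-\vartheta_0|\le\alpha$
is attained for some $t=t(\vartheta)$. Here $t(\vartheta)$ is continuous,
$t(\vartheta_0)=0$ and $|t(\vartheta)|\le\ep$. Let $m_-(\vartheta)$ be the mass of this
solution on $\R_-$. It is continuous in $\vartheta$.

For the potential $q$, the solutions on $\R_+$ with angles $\vartheta_0\pm\alpha$ are not
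square integrable. Choose $X$ so that their masses on $[0,X]$ exceed $\max m_-$. Take $w$
from Lemma \ref{wind}, with $u=\psi^+$. Let $m_+(s)$ be the mass of $u_s$ on $\R_+$. There
is $s_1\in[-\ep,\ep]$ such that $|\vartheta(s_1)-\vartheta_0|=\alpha$, and
$|\vartheta(s)-\vartheta_0|\le\alpha$ for $s$ between $0$ and $s_1$. The continuous function
$m_+(s)-m_-(\vartheta(s))$ is nonpositive at $0$ and positive at $s_1$. At a zero $s$ of this
function put $v=sw+t(\vartheta(s))b$. The two half-line solutions then have the same angle and
the same mass. This proves the claim.

The claim and its mirror image settle the case $Z(q)\ne\emptyset$. Suppose now that
$\mu\in\Sigma_+(q)\cap\Sigma_-(q)$. By Corollary \ref{separate}(ii), a perturbation of norm
less than $\ep$ makes $\mu$ lie outside both sets. It is still at distance less than $\ep$ from
each of them, and both half-line $L^2$ solutions now exist. By Lemma \ref{wind}, a compactly
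supported perturbation of norm at most $\ep$ makes their angles equal modulo $\pi$. Then $\mu$
is an eigenvalue. According to the sign of $[\psi,\psi]$, either the claim or its mirror image
applies. The total perturbation has norm at most $3\ep$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $q\equiv a$. Then $\Sigma_+=-\Sigma_-=[a,\infty)$ and $A$ has no eigenvalues. So $q\in\G$
exactly when $a>0$. In particular, the similarity proved in \cite{CN} for $a=0$ is unstable.
For $a<0$ the operator has real spectrum and is not similar to a selfadjoint operator
\cite{KM}, and $\Sigma_+\cap\Sigma_-=[a,-a]$. Nevertheless, arbitrarily small perturbations of
the potential make it definitizable and similar to a normal operator.
\end{example}

\begin{example}
Let $q$ be a finite-zone potential. Then $\Sigma_\pm=\pm\sigma(L)$, and $A$ has no embedded
eigenvalues \cite[Theorem 7.1]{KM}. Hence $q\in\G$ if and only if
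$\sigma(L)\cap-\sigma(L)=\emptyset$ and all eigenvalues of $A$ are algebraically simple.

For the one-zone family in \cite[Example 7.2]{KM} we have
$\sigma(L)=[\xi,\xi+k^2]\cup[\xi+1,\infty)$, and $A$ has no eigenvalues. Let $0<k^2<1/2$. By
Corollary \ref{sa}, similarity to a selfadjoint operator is stable exactly for
$\xi\in(-\frac12,-k^2)\cup(0,\infty)$. So it can be stable even when $L$ has a negative band.
On the other hand, the operator in \cite[Example 7.3]{KM} is similar to a normal operator but
is not definitizable. By Theorem \ref{main}, this similarity is destroyed by arbitrarily small
perturbations of the potential.
\end{example}

\end{document}
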